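# Further Steps Towards Probabilistic Iris: Continuous Conditioning, Unbounded Recursion, and Step-Indexing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amaryllis is a separation logic that combines probabilistic independence and conditioning with a dynamically allocated heap. Its adequacy theorem covers programs with finite evaluation trees. We present **Nerine**, which extends its rules to all Borel distributions, unbounded recursion, randomized adaptive allocators, and step-indexed Iris resources. In particular, conditioning commutes with weakest preconditions for continuous distributions, which was posed as an open problem. We prove adequacy for both total and partial correctness. We also prove its converse: for programs that cannot inspect addresses, every true specification of a location-free output distribution is derivable. Two impossibility results explain the form of the rules. Continuous conditioning cannot range over arbitrary families of propositions, and Löb induction needs a base case.

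## 1 Introduction

Distributional probabilistic logics (DPLs) make assertions about the distribution of a program's state. Separating conjunction expresses independence [2], and a modality expresses conditioning [3, 4]. Amaryllis, due to Lohse et al. [1], added dynamic allocation and Iris-style resources [7]. Its main result is an adequacy theorem: if a weakest precondition ascribes a law to the result of a program, and the program has a finite evaluation tree, then that law is correct.

Lohse et al. leave infinite supports, unbounded loops, randomized allocators and step-indexing to future work. They expect some conditioning rules to fail for continuous distributions, and they ask when the central rule c-wp-swap can hold there.

We address all of these with one logic, **Nerine**. It has a total weakest precondition $\mathsf{wp}_0$ and a partial one $\mathsf{wp}_1$.

**Main Theorem** (Theorems 9 and 11). *Let $e$ be a closed program and $\mu$ a Borel probability measure on values. Consider the following statements, each quantified over all initial heaps and all randomized, history-dependent allocators.*

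- *$(A_0)$ The program $e$ returns a value almost surely, and that value has law $\mu$.*
- *$(A_1)$ The program $e$ gets stuck with probability $0$, and for every Borel $B$ it returns a value in $B$ with probability at most $\mu(B)$.*

*For $c\in\{0,1\}$, validity of $\mathsf{wp}_c\,e\,\{V.\,V\sim\mu\}$ implies $(A_c)$. Conversely, suppose that the primitive operations cannot inspect addresses and that $e$ and $\mu$ mention no locations. Then $(A_c)$ implies that this weakest precondition is derivable.*

**Contributions.**

1. We give a model of Amaryllis's conditioning rules, including c-wp-swap, for all Borel distributions. It also validates Bluebell's unrestricted c-frame rule, which fails in Amaryllis.
2. We lift an arbitrary step-indexed Iris camera to this model, using a random step index.
3. We give an exact rule for almost-surely terminating recursion and a Löb rule for partial correctness, and prove adequacy and completeness.
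4. We show that the naive extensions to continuous conditioning and to Löb induction are unsound.

**Non-goals, limitations, and future work.** The language is sequential. Ghost state may store ordinary Iris propositions, but we do not construct ghost state that stores distributional ones. Completeness concerns output laws of closed programs, not arbitrary triples. The proofs are not mechanized.

## 2 Key Ideas

### 2.1 Reasoning under Conditioning

The assertion $\mathsf C_\mu v.\,\Phi(v)$ says that some owned variable has law $\mu$, and that $\Phi(v)$ holds conditionally on its being $v$. The rule

$$\mathsf C_\mu v.\,\mathsf{wp}\,E\,\{V.\,\Phi(v,V)\}\ \vdash\ \mathsf{wp}\,E\,\{V.\,\mathsf C_\mu v.\,\Phi(v,V)\}\qquad\text{(c-wp-swap)}$$

lets us verify a program one branch at a time. Other rules strengthen branches (c-mono), reject contradictory branches (c-false), merge nested conditionings (c-fuse), and rename their values (c-transf).

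### 2.2 The Challenge of Continuous Conditioning

In Amaryllis, $\Phi$ is an arbitrary family of propositions. This cannot carry over to Lebesgue measure $\lambda$ on $[0,1]$. The proof adapts Sierpiński's counterexample to the interchange of integrals [10].

**Proposition 1.** *Suppose a logic has pure propositions and conditioning on arbitrary families, satisfying c-fuse, c-transf and the following two rules.*

- *$\mathsf C_\mu\Phi\vdash\mathsf C_\mu\Psi$ whenever $\Phi(v)\vdash\Psi(v)$ for almost every $v$.*
- *$\mathsf C_\mu\Phi\vdash\bot$ whenever $\{v:\Phi(v)\vdash\bot\}$ is not null.*

*Then $\mathsf C_\lambda v.\,\mathsf C_\lambda u.\,\top\vdash\bot$. That is, two independent uniform samples are contradictory.*

*Proof.* Let $Z\subseteq[0,1]$ be a non-null set of least cardinality. Well-order it so that all proper initial segments have smaller cardinality, and hence are null. Let $\varphi(v,u)$ be the negation of "$v,u\in Z$ and $u\preceq v$".

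For each $v$, $\varphi(v,u)$ holds for almost every $u$. So the left side entails $\mathsf C_\lambda v.\,\mathsf C_\lambda u.\,\varphi(v,u)$. Fusing, swapping coordinates and unfusing gives $\mathsf C_\lambda u.\,\mathsf C_\lambda v.\,\varphi(v,u)$. For each $u\in Z$, $\varphi(v,u)$ fails on a non-null set of $v$. Two uses of the second rule give $\bot$. ∎

Branches must therefore depend measurably on the conditioned value. We obtain this by never fixing that value. A world records a σ-algebra $\mathcal C$ of *known* information, and conditioning on $X$ adds $X$ to $\mathcal C$. The bound variable $v$ is $X$ itself, now satisfying $\mathsf{det}(v)$, "$v$ is known". Separation is independence given $\mathcal C$. All branches are handled at once, and c-wp-swap reduces to the chain rule for conditional independence.

### 2.3 The Challenge of Step-Indexing

**Proposition 2.** *Add Iris's rules for $\triangleright$ to Amaryllis, including Löb induction and removal of a later at each pure step. Let $g=\mathsf{rec}\ g\ \_=\mathsf{if}\ \mathsf{flip}\ \mathsf{then}\ ()\ \mathsf{else}\ g\,()$. Then $Q=\mathsf{wp}\,(g\,())\,\{\bot\}$ is derivable, although $g\,()$ terminates almost surely.*

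*Proof.* Assume $\triangleright\Box Q$. The first β-step removes the later. Condition on the flip $b$, and move the persistent $\Box Q$ into both branches. Each branch establishes the pure postcondition $b=\mathsf{true}$: the first trivially, and the second by $Q$. By c-wp-swap we get the postcondition $\mathsf C_{\mathrm{Ber}(1/2)}b.\,(b=\mathsf{true})$, and c-false turns it into $\bot$. So $\triangleright\Box Q\vdash Q$. The left side is persistent, so $\triangleright\Box Q\vdash\Box Q$, and Löb induction applies. ∎

A postcondition about a distribution needs a contribution from every branch, including branches that exhaust their step index. We therefore give each outcome its own *fuel*. As in Scott's fixpoint induction, Löb induction acquires a base case, for worlds with no fuel left. A specification $V\sim\mu$ passes this test by a ghost sample, while $\bot$ does not.

## 3 The Nerine Model

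### 3.1 Preliminaries

*Outcomes.* Fix an uncountable set $\mathit{Rid}$. Let $(\Omega,\mathbb P)$ be $[0,1]^{\mathit{Rid}}$ with the completed product measure. A *random variable* is a measurable map from $\Omega$ to a standard Borel space. Operations on random variables act pointwise, and statements about them hold almost surely.

A *field* on an event $A$ is a σ-algebra on $A$ generated by a random variable and the null sets. Fields have countable joins, restrict to sub-events, and glue along countable partitions. We regard a field on $A$ as a field on $\Omega$ by adding the complement of $A$. A random variable depends almost surely on only countably many coordinates. Hence **every field has a uniform variable independent of it**.

Write $\mathcal G\perp_{\mathcal C}\mathcal F$ for independence given $\mathcal C$. We use these standard facts [8, Chapters 1, 3 and 6].

- **(F1)** $\mathcal G\perp_{\mathcal C}\mathcal F$ holds iff $\mathbb P(G\mid\mathcal F\vee\mathcal C)=\mathbb P(G\mid\mathcal C)$ for all $G\in\mathcal G$. Joining $\mathcal C$ to either side does not affect the relation.
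- **(F2)** If $\mathcal C\subseteq\mathcal D\subseteq\mathcal G$, then $\mathcal G\perp_{\mathcal C}\mathcal F$ holds iff both $\mathcal D\perp_{\mathcal C}\mathcal F$ and $\mathcal G\perp_{\mathcal D}\mathcal F$ hold.
- **(F3)** If two fields contain an event $D$ and have the same restriction to it, their conditional probabilities agree on $D$.
- **(F4)** A variable measurable in the field generated by $Z$ is a Borel function of $Z$. Every Borel kernel has the form $\kappa(z)=g(z,\cdot)_*\lambda$ with $g$ Borel.

*Iris resources.* Fix any unital camera $M$ [7], with unit $\varepsilon$ and core $|r|$. Let $p,q$ range over Iris propositions on $M$. For $n\ge1$, write $\checkmark_n r$, $r\preccurlyeq_n r'$ and $r\models_n p$ for validity, inclusion and satisfaction at step index $n-1$. For $n=0$, all three are true.

As in [1], resources are lifted per outcome, to functions $R:\Omega\to M$. We require no measurability of $R$. For such functions, "almost surely" means outside a null set.

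### 3.2 Worlds

A *branch* $b=(A,\mathcal C,N)$ consists of a non-null event $A$, a field $\mathcal C$ on $A$, and a bounded $\mathbb N$-valued random variable $N$, the fuel. An outcome is *live* if $N>0$.

A *resource* over $b$ is a pair $x=(\mathcal G,R)$, where $\mathcal G\supseteq\mathcal C$ is a field on $A$ and $\checkmark_N R$ holds on $A$. A *world* is a pair $w=(b,x)$. Resources over $b$ compose by

$$(\mathcal G_1,R_1)\cdot(\mathcal G_2,R_2)=(\mathcal G_1\vee\mathcal G_2,\ R_1R_2),$$

which is defined when $\mathcal G_1\perp_{\mathcal C}\mathcal G_2$ and $\checkmark_N(R_1R_2)$. This is a partial commutative monoid with unit $(\mathcal C,\varepsilon)$. Indeed, either bracketing of a triple product is defined exactly when the three fields are mutually independent given $\mathcal C$ and the product in $M$ is valid.

We write $w\le w'$ if $A'\subseteq A$ and, on $A'$,

$$\mathcal C\subseteq\mathcal C',\quad \mathcal G\subseteq\mathcal G',\quad N'\le N,\quad R\preccurlyeq_{N'}R',\quad \mathbb P(G\mid\mathcal C')=\mathbb P(G\mid\mathcal C)\ \text{ for all }G\in\mathcal G.$$

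This is a preorder. The last clause says that new knowledge reveals nothing about what we own. It is automatic when $b'=b$, in which case we write $x\le x'$.

Let $b[X]=(A,\mathcal C\vee\sigma(X),N)$. If $X$ is $\mathcal G$-measurable on $A$, let $w[X]=(b[X],x)$.

**Lemma 3 (Base change).** *Let $w=(b,x)\le w'=(b',x')$.*

*(a) Suppose $x_1\cdot x_2\le x$, and let $x_i'=(\mathcal G_i\vee\mathcal C',R_i)$ on $A'$. Then $(b,x_i)\le(b',x_i')$ and $x_1'\cdot x_2'\le x'$.*

*(b) If $X$ is $\mathcal G$-measurable, its laws given $\mathcal C$ and given $\mathcal C'$ agree on $A'$, and $w[X]\le w'[X]$.*

*Proof.* (a) The last clause of $\le$ applies to $G_1\in\mathcal G_1$, $G_2\in\mathcal G_2$ and $G_1\cap G_2$. So independence given $\mathcal C$ becomes independence given $\mathcal C'$. The other clauses are inherited.

(b) The claim about laws is an instance of the last clause. For $G\in\mathcal G$, put $g=\mathbb P(G\mid\mathcal C\vee\sigma(X))$. For Borel $B$, the variable $(1_G-g)1_{X\in B}$ is $\mathcal G$-measurable and has mean zero given $\mathcal C$. It therefore has mean zero given $\mathcal C'$ on $A'$. By the π-λ theorem, $g=\mathbb P(G\mid\mathcal C'\vee\sigma(X))$ on $A'$. ∎

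A *partition* of $w$ is a countable partition of $A$ into non-null events $A_i\in\mathcal C$. It yields restricted worlds $w|_{A_i}\ge w$. A **proposition** is a set of worlds that is upward closed and *local*: it contains $w$ whenever it contains all pieces of some partition of $w$. Entailment is inclusion.

Families $\Phi(X)$ indexed by random variables are always assumed *proper*: if $X=Y$ on $A$, then $w\in\Phi(X)$ iff $w\in\Phi(Y)$. All connectives below preserve properness, because they only inspect worlds inside $A$. Witnesses chosen on the pieces of a partition can therefore be glued.

### 3.3 Conditioning and Updates

Let $\mu$ be a probability measure on a standard Borel space, possibly itself random. Define:

- $w\in\mathsf C_\mu v.\,\Phi(v)$ iff some $\mathcal G$-measurable $X$, called a *witness*, has law $\mu$ given $\mathcal C$ and satisfies $w[X]\in\Phi(X)$.
- $w\in\mathsf{upd}\,P$ iff for every $(b,x)\ge w$ and every frame $f$ with $x\cdot f$ defined, there is a $y$ with $y\cdot f$ defined and $(b,y)\in P$.

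Both are propositions. Upward closure follows from Lemma 3(b) for $\mathsf C$, and holds by construction for $\mathsf{upd}$. Locality follows by gluing and (F3).

When the right side of an entailment quantifies over extensions of $w$, it suffices to treat $w$ itself, since the left side is upward closed. We use this without comment.

Ordinary frame preservation is enough for updates to commute with conditioning.

**Theorem 4.** $\mathsf C_\mu v.\,\mathsf{upd}\,\Phi(v)\vdash\mathsf{upd}\,\mathsf C_\mu v.\,\Phi(v)$.

*Proof.* Let $X$ be a witness at $(b,x)$, let $\mathcal D=\mathcal C\vee\sigma(X)$, and let $f=(\mathcal F,F)$ be a frame. By (F2), $\mathcal D\perp_{\mathcal C}\mathcal F$ and $\mathcal G\perp_{\mathcal D}\mathcal F$. Thus $(\mathcal F\vee\mathcal D,F)$ is a frame for $x$ over $b[X]$.

The update gives $y=(\mathcal G',R')$ with $\mathcal D\subseteq\mathcal G'$, $\mathcal G'\perp_{\mathcal D}\mathcal F$, $\checkmark_N(R'F)$ and $(b[X],y)\in\Phi(X)$. By (F2) again, $\mathcal G'\perp_{\mathcal C}\mathcal F$. So $y\cdot f$ is defined over $b$, and $X$ is a witness at $(b,y)$. ∎

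## 4 Language and Semantics

We use a call-by-value λ-calculus with recursive functions, pairs, booleans, reals, conditionals and higher-order references, with locations in $\mathbb N$. It has countably many primitive operations, each a Borel partial function on values. It also has an expression $\mathsf{unif}$ that samples from $\lambda$. Amaryllis's Bernoulli sampler is $\mathsf{unif}<\theta$, and by (F4) any Borel kernel can be provided in the same way. Expressions and heaps form standard Borel spaces, with one Euclidean space for each syntactic shape.

A step is a Borel partial function $(e,\sigma)\xrightarrow{a,u}(e',\sigma')$ with inputs $a\in\mathbb N$ and $u\in[0,1]$:

- The redex $\mathsf{unif}$ returns $u$.
- The redex $\mathsf{ref}\ v$ allocates $a$ if it is free, and the least free location otherwise.
- All other steps are standard and ignore both inputs.

Steps are closed under evaluation contexts $K$. An irreducible configuration whose expression is not a value is *stuck*.

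An *allocator* is a Borel map $\alpha:[0,1]^*\to\mathbb N$. Along a tape $u_1u_2\cdots$, step $k$ uses the inputs $\alpha(u_1\cdots u_k)$ and $u_k$. Operational probabilities refer to a tape of independent uniform letters. Earlier letters determine the history, and an allocation step makes no other use of its own letter. By (F4), this covers every Borel randomized, history-dependent allocator.

*Timed steps.* Fix a cost $c\in\{0,1\}$. A timed configuration is a triple $(e,\sigma,n)$. All triples with $n=0$ are identified with a single irreducible configuration $\dagger$. For $n\ge1$, each step induces a timed step $(e,\sigma,n)\to(e',\sigma',n-c)$. When $c=1$, we also let every $(e,\sigma,1)$ step to $\dagger$. We write $\xrightarrow{\alpha,s}$ for $|s|$ timed steps along the word $s$.

A *random allocator* is a jointly measurable map $\Omega\times[0,1]^*\to\mathbb N$. After a random word $W$, it leaves the random allocator $(\alpha/W)(s)=\alpha(Ws)$. Executions compose in the evident way using this residual.

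*Fresh words.* A random word $W$, finite or infinite, is *fresh over* a field $\mathcal H$ if

$$\mathbb P(H,\ |W|>k,\ W_{1..k}\in B,\ W_{k+1}\in D)=\lambda(D)\,\mathbb P(H,\ |W|>k,\ W_{1..k}\in B)$$

for all $k\ge0$, all $H\in\mathcal H$, and all Borel $B$ and $D$.

**Lemma 5.**

*(a) Let the words $W^i$ be fresh over $\mathcal H$, and let $A_i\in\mathcal H$ be countably many disjoint events. The word equal to $W^i$ on $A_i$, and empty elsewhere, is fresh over $\mathcal H$.*

*(b) If each finite word $W^j$ is fresh over $\mathcal H\vee\sigma(W^0,\dots,W^{j-1})$, then $W^0W^1\cdots$ is fresh over $\mathcal H$.*

*(c) Every finite fresh word is a prefix of a tape of independent uniform letters.*

*Proof.* For (a), sum the defining identity over the events $H\cap A_i$.

For (b), split the event $\{|W|>k\}$ according to the block $j$, and the position $i+1$ in that block, of letter $k+1$. Each piece is the intersection of $\{|W^j|>i\}$ with an event determined by the earlier blocks. On that piece, $W_{1..k}$ is a function of those blocks and of $W^j_{1..i}$. The identity for $W^j$, extended from rectangles by the π-λ theorem, therefore applies. Now sum over the pieces.

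For (c), append infinitely many letters, each uniform and independent of everything before it. The result is fresh by (b). For an infinite word, freshness says that each letter is uniform given its predecessors. ∎

## 5 The Nerine Logic

### 5.1 Propositions and Connectives

Conjunction and $\forall$ are intersections. Disjunction and $\exists$ hold at $w$ when, for some partition of $w$, each piece satisfies one of the alternatives. The proposition $\bot$ is empty. For $w=(b,x)$, the remaining connectives are:

| Proposition | holds at $w$ iff |
|---|---|
| $P\to Q$ | every $w'\ge w$ in $P$ is in $Q$ |
| $P*Q$ | some $x_1\cdot x_2\le x$ has $(b,x_1)\in P$ and $(b,x_2)\in Q$ |
| $P\mathrel{-\!*}Q$ | for all $(b',x')\ge w$ and $(b',y)\in P$ with $x'\cdot y$ defined, $(b',x'\cdot y)\in Q$ |
| $\Box P$ | $(b,(\mathcal C,\lvert R\rvert))\in P$ |
| $\triangleright P$ | $P$ holds after replacing $N$ by $\max(N-1,0)$ |
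| $[\varphi]$ | $\varphi$ holds almost surely on $A$ |
| $\mathsf{det}(X)$ | $X$ is $\mathcal C$-measurable on $A$ |
| $\langle p\rangle$ | $R(\omega)\models_{N(\omega)}p(\omega)$ for almost every $\omega\in A$ |

In the last line, $p$ is any function from outcomes to Iris propositions. Lemma 3(a) gives upward closure of $*$, and the other cases are direct. Locality follows by gluing.

For a pure Iris proposition $\varphi$, write $\lceil\varphi\rceil=\langle\varphi\rangle$. This constrains only the live outcomes. Put

$$\mathsf{out}=\lceil\mathsf{False}\rceil,\qquad X\sim\mu\ =\ \mathsf C_\mu v.\,\lceil X=v\rceil .$$

Thus Amaryllis's rule c-intro holds by definition.

In the following rules, the measures $\mu,\nu$, kernel $\kappa$, function $f$ and set $B$ are Borel. They may depend in a Borel way on a random parameter $z$, in which case $\mathsf{det}(z)$ is an implicit hypothesis.

$$
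\begin{array}{ll}
\text{c-mono}&\text{if }\mathsf{det}(v)*\Phi(v)\vdash\Psi(v)\text{ for all }v,\text{ then }\mathsf C_\mu\Phi\vdash\mathsf C_\mu\Psi\\
\text{c-frame}&P*\mathsf C_\mu\Phi\vdash\mathsf C_\mu v.\,P*\Phi(v)\\
\text{c-convex}&\mathsf C_\mu v.\,(P*\Phi(v))\vdash P*\mathsf C_\mu\Phi\quad\text{for }P\text{ of the form }[\varphi],\ \langle p\rangle,\ Y\sim\nu\\
\text{c-fuse}&\mathsf C_\mu v.\,\mathsf C_{\kappa(v)}u.\,\Phi(v,u)\dashv\vdash\mathsf C_{\mu\otimes\kappa}(v,u).\,\Phi(v,u)\\
\text{c-transf}&\mathsf C_{f_*\mu}\Phi\dashv\vdash\mathsf C_\mu v.\,\Phi(f(v))\quad\text{for injective }f\\
\text{c-dirac}&\mathsf C_{\delta_z}\Phi\dashv\vdash\Phi(z)\\
\text{c-bind}&\mathsf C_\mu v.\,X\sim\kappa(v)\vdash X\sim\int\kappa(v)\,\mu(dv)\\
\text{c-rv}&\mathsf C_\mu\Phi\vdash\exists X.\,\mathsf C_\mu v.\,\lceil X=v\rceil*\Phi(v)\\
\text{c-exists}&\mathsf C_\mu v.\,\exists Y.\,\Phi(v,Y)\dashv\vdash\exists Y.\,\mathsf C_\mu v.\,\Phi(v,Y)\\
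\text{c-skolem}&\mathsf C_\mu v.\,\exists a.\,\mathsf{det}(a)*\Phi(v,a)\dashv\vdash\exists g\text{ Borel},y.\ \mathsf{det}(y)*\mathsf C_\mu v.\,\Phi(v,g(y,v))\\
\text{c-pure}&[\mu(B)=1]*\mathsf C_\mu\Phi\dashv\vdash\mathsf C_\mu v.\,[v\in B]*\Phi(v)\\
\text{c-false}&\text{if }\mathsf{det}(v)*[v\in B]*\Phi(v)\vdash\bot\text{ for all }v,\text{ then }[\mu(B)>0]*\mathsf C_\mu\Phi\vdash\bot\\
\text{cases}&\mathsf{det}(X)\vdash\exists k.\,[X=k]\quad\text{for countably valued }X\\
\text{ghost}&\vdash\mathsf{upd}\,\exists X.\,X\sim\mu\\
\text{Löb}&(\mathsf{out}\to P)\wedge(\triangleright P\to P)\vdash P
\end{array}
$$

We also use the following *structural rules*.

- The usual laws hold for intuitionistic logic, $*$, $\mathrel{-\!*}$, $\Box$ and $\mathsf{upd}$. The modality $\triangleright$ is monotone, with $P\vdash\triangleright P$.
- The propositions $[\varphi]$, $\lceil\varphi\rceil$ and $\mathsf{det}(X)$ are persistent. Also, $[\cdot]$ respects pointwise implication and conjunction, $[\varphi]\vdash\lceil\varphi\rceil$, and $[X=Y]$ allows substitution. Borel functions of known variables are known.
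- The lifting $\langle\cdot\rangle$ respects pointwise Iris entailment. It commutes with $\top$, $*$, $\Box$, $\triangleright$ and $\exists$ over nonempty types, where the witness becomes a function of the outcome. Finally, $\langle\mathsf{upd}\,p\rangle\vdash\mathsf{upd}\,\langle p\rangle$.

**Theorem 6.** *All these rules are sound.*

*Proof.* **Structural rules.** Over each branch, definedness of composition is downward closed, and $x=(\mathcal C,|R|)\cdot x$. The standard laws therefore have their usual proofs. For example, $P*\mathsf{upd}\,Q\vdash\mathsf{upd}(P*Q)$ follows by adding the resource for $P$ to the frame. The lifting laws hold outcome by outcome, using the axiom of choice to select resources and witnesses. The remaining structural rules are immediate from the definitions.

**Conditioning.** Let $X$ be the witness for the outer modality, and put $\mathcal D=\mathcal C\vee\sigma(X)$.

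*c-mono, c-rv.* The world $w[X]$ satisfies $\mathsf{det}(X)$ and $\lceil X=X\rceil$.

*c-frame.* Let $x_1$ satisfy $P$ and $x_2$ satisfy $\mathsf C_\mu\Phi$. By (F2), $\mathcal G_1\perp_{\mathcal C}\mathcal D$ and $\mathcal G_1\perp_{\mathcal D}\mathcal G_2$. By the first relation and (F1), $(b[X],(\mathcal G_1\vee\mathcal D,R_1))$ extends $(b,x_1)$, so it satisfies $P$. By the second, its resource composes with $x_2$ over $b[X]$.

*c-convex.* Over $b[X]$, let $x_1$ satisfy $P$ and $x_2$ satisfy $\Phi(X)$. Then $(b,x_2)\in\mathsf C_\mu\Phi$. The propositions $[\varphi]$ and $\langle p\rangle$ ignore the fields, so for them we replace $\mathcal G_1$ by $\mathcal C$.

For $Y\sim\nu$, let $Z$ be its witness. By (F1), $Z$ has law $\nu$ given $\mathcal G_2$. Since $\nu$ is $\mathcal C$-measurable, $Z$ has law $\nu$ given $\mathcal C$, and $\sigma(Z)\perp_{\mathcal C}\mathcal G_2$. Replace $\mathcal G_1$ by $\mathcal C\vee\sigma(Z)$.

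*c-fuse, c-bind.* A pair $(X,Y)$ has law $\mu\otimes\kappa$ given $\mathcal C$ iff $X$ has law $\mu$ given $\mathcal C$ and $Y$ has law $\kappa(X)$ given $\mathcal D$. Moreover $w[X][Y]=w[(X,Y)]$. This proves c-fuse. Taking the second marginal proves c-bind.

*c-transf.* Write $f=f_z$. The map $(z,v)\mapsto(z,f_z(v))$ is an injective Borel map. By the Lusin–Souslin theorem, it has a Borel image and a Borel inverse [9, §15.A]. Thus $X\mapsto f(X)$ is a correspondence between witnesses for $\mu$ and for $f_*\mu$, and it preserves $\mathcal D$.

*c-dirac.* Any witness equals $z$ on $A$, and $w[z]=w$.

*c-exists, c-skolem.* From left to right, glue the existential witnesses along their partition of $w[X]$. For c-skolem, the glued variable is $\mathcal D$-measurable. By (F4) it equals $g(y,X)$, where $y$ generates $\mathcal C$. The converse directions follow by instantiation and locality.

*c-pure, c-false.* We have $\mathbb P(X\in B\mid\mathcal C)=\mu(B)$, which gives c-pure. For c-false, restrict $w[X]$ to the non-null event $\{X\in B\}$.

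**Other rules.** For *cases*, partition by the value of $X$. For *ghost*, choose a uniform variable independent of the frame's field and transform it using (F4).

For *Löb*, induct on a bound for $N$ on $A$. If the bound is $0$, then $\mathsf{out}$ holds, and so does $P$. Otherwise, lowering the fuel gives an extension of $w$ that satisfies the premise and has a smaller bound. That extension satisfies $P$. Hence $w$ satisfies $\triangleright P$, and so $P$. ∎

From c-mono, c-dirac and c-bind we derive $X\sim\mu\vdash f(X)\sim f_*\mu$ for every Borel $f$. From c-frame and c-mono we derive substitution of $\lceil X=Y\rceil$ into $X\sim\mu$. Amaryllis's c-forall follows from c-mono.

*Finite supports.* Let $\mu$ be a fixed distribution with finite support, and let $(P_k)$ be an arbitrary family of propositions. Put $\Phi(v)=\exists k.\,[v=k]\wedge P_k$. Then $\mathsf C_\mu\Phi$ says that $P_k$ holds on $w[X]|_{X=k}$ for every $k$ in the support. So the premises of c-mono and c-false may be checked one $k$ at a time.

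Skolemization now also holds for arbitrary witness types. The partition chosen in branch $k$ is the restriction of a partition of $w$, and finitely many partitions have a countable common refinement.

Reading Amaryllis's "frameable" modality as the identity, we thus recover every base rule listed in [1] except c-auth. That rule concerns an authority over probability spaces, which our model does not have.

The law $\mathsf{out}\vdash\bot$ fails here. It has to: it would remove the base case of Löb, and the derivation of Proposition 2 would go through.

### 5.2 The Weakest Precondition Modality

Fix an Iris state interpretation $\mathsf{si}(\sigma)$ and points-to assertions with the usual laws:

$$
\begin{gathered}
\mathsf{si}(\sigma)*\ell\mapsto v\vdash\sigma(\ell)=v,\qquad
\mathsf{si}(\sigma)*\ell\mapsto v\vdash\mathsf{upd}\,(\mathsf{si}(\sigma[\ell:=v'])*\ell\mapsto v'),\\
\mathsf{si}(\sigma)\vdash\mathsf{upd}\,(\mathsf{si}(\sigma[\ell:=v])*\ell\mapsto v)\quad\text{for }\ell\notin\operatorname{dom}\sigma .
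\end{gathered}
$$

We require that, for each $\sigma$, some valid resource satisfies $\mathsf{si}(\sigma)$ at all indices. Iris's authoritative heap, in a product with any other unital camera, meets these requirements.

Let $f=(\mathcal F,F)$ be a resource and $S$ a random heap. We say that $x$ *fits* $(f,S)$ over $b$ if $\mathcal G\perp_{\mathcal C}\mathcal F$ and, at almost every outcome in $A$, some $r\models_N\mathsf{si}(S)$ satisfies $\checkmark_N(rRF)$.

We first define a modality for running a random expression $E$ part of the way. Put $w\in\mathsf{run}_c\,E\,\{\Phi\}$ if the following holds. Let $(b,x)\ge w$, let $x$ fit $(f,S)$, let $\alpha$ be a random allocator, and let $\mathcal H$ be a field on $\Omega$. Then there is a *response* $(W,E',S',N',y)$ such that:

1. $W$ is a finite word, fresh over $\mathcal H$.
2. $(E,S,N)\xrightarrow{\alpha,W}(E',S',N')$ on $A$.
3. Over $b'=(A,\mathcal C,N')$, the resource $y$ fits $(f,S')$ and $(b',y)\in\Phi(E')$.

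This set is upward closed by construction. For locality, add the partition to $\mathcal H$ and glue the responses using Lemma 5(a). With $V$ ranging over random values, define

$$\mathsf{wp}_c\,E\,\{\Phi\}=\mathsf{run}_c\,E\,\{E'.\ \exists V.\,\lceil E'=V\rceil*\Phi(V)\}.$$

We omit $c$ when it is arbitrary. Single steps are specified by an ordinary Iris proposition:

$$\mathsf{step}(e,q)=\forall\sigma,a,u.\ \mathsf{si}(\sigma)\mathrel{-\!*}\triangleright^c\,\mathsf{upd}\ \exists e',\sigma'.\ (e,\sigma)\xrightarrow{a,u}(e',\sigma')\ \wedge\ (\mathsf{si}(\sigma')*q(e',u)).$$

The rules for $\mathsf{run}$ are:

$$
\begin{array}{ll}
\text{refl}&\Phi(E)\vdash\mathsf{run}\,E\,\{\Phi\}\\
\text{upd}&\mathsf{upd}\,\mathsf{run}\,E\,\{\Phi\}\vdash\mathsf{run}\,E\,\{\Phi\}\\
\text{mono}&\mathsf{run}\,E\,\{\Phi\}*(\forall E'.\,\Phi(E')\mathrel{-\!*}\mathsf{upd}\,\Psi(E'))\vdash\mathsf{run}\,E\,\{\Psi\}\\
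\text{as-eq}&\lceil E_1=E_2\rceil*\mathsf{run}\,E_1\,\{\Phi\}\vdash\mathsf{run}\,E_2\,\{\Phi\}\\
\text{trans}&\mathsf{run}\,E\,\{E'.\,\mathsf{run}\,E'\,\{\Phi\}\}\vdash\mathsf{run}\,E\,\{\Phi\}\\
\text{ctx}&\mathsf{run}\,E\,\{E'.\,\Phi(K[E'])\}\vdash\mathsf{run}\,K[E]\,\{\Phi\}\\
\text{swap}&\mathsf C_\mu v.\,\mathsf{run}\,E\,\{E'.\,\Phi(v,E')\}\vdash\mathsf{run}\,E\,\{E'.\,\mathsf C_\mu v.\,\Phi(v,E')\}\\
\text{step}&\triangleright^cP*\langle\mathsf{step}(E,q)\rangle\vdash\mathsf{run}\,E\,\{E'.\ P*\exists U.\,U\sim\lambda*\langle q(E',U)\rangle\}
\end{array}
$$

The last rule handles unbounded recursion. Let $\kappa$ be a Borel kernel on a standard Borel space $T$, and let $T_0\subseteq T$ be Borel. Let $T_{\rm ast}$ be the Borel set of states from which the Markov chain reaches $T_0$ almost surely. For $t\in T_{\rm ast}$, let $\pi(t)$ be the law of the path up to its first visit to $T_0$.

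**iter.** Suppose that, for all random $t$ and $E$,

$$\mathsf{det}(t)*[t\notin T_0]*I(t,E)\vdash\mathsf{run}\,E\,\{E'.\,\mathsf C_{\kappa(t)}t'.\,I(t',E')\}.$$

Then

$$\mathsf{det}(t)*[t\in T_{\rm ast}]*I(t,E)\vdash\mathsf{run}\,E\,\{E'.\,\mathsf C_{\pi(t)}\gamma.\,I(\operatorname{last}\gamma,E')\}.$$

No convexity or precision condition is imposed on $I$.

**Theorem 7.** *The rules for $\mathsf{run}$ are sound for both values of $c$.*

*Proof.* *refl.* Use the empty word.

*upd, mono.* Choose the $r$ in the definition of "fits" at each outcome. Applying an update against the frame $(\mathcal F,rF)$ preserves fitting, which proves upd. For mono, add the resource for the wand to the frame of the run. It still satisfies the wand afterwards, because fuel only decreases. Apply the wand, and then the update.

*as-eq.* The timed configurations agree on live outcomes, and both are $\dagger$ on the others.

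*trans.* Obtain a response with word $W$. Then obtain a second response for the allocator $\alpha/W$ and the field $\mathcal H\vee\sigma(W)$. The concatenated word is fresh by Lemma 5(b).

*ctx.* Every timed step of $E$ is mirrored by $K[E]$, so the same word works.

*swap.* Let $X$ be the witness and $\mathcal D=\mathcal C\vee\sigma(X)$. By (F2), $\mathcal D\perp_{\mathcal C}\mathcal F$, and $x$ fits $((\mathcal F\vee\mathcal D,F),S)$ over $b[X]$. The response there has a field $\mathcal G'\supseteq\mathcal D$ with $\mathcal G'\perp_{\mathcal D}\mathcal F$. By (F2), $\mathcal G'\perp_{\mathcal C}\mathcal F$. So it is also a response over $b$, and $X$ witnesses the postcondition.

*step.* Let $x_1$ and $x_2$ satisfy the two conjuncts. Choose a uniform $U$ independent of $\mathcal H\vee\mathcal G\vee\mathcal F\vee\sigma(N)$. Let $W$ be the letter $U$ on the live part of $A$, and empty elsewhere. Then $W$ is fresh over $\mathcal H$.

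Put $N'=\max(N-c,0)$. Let $(E',S')$ be the successor of $(E,S)$ under the inputs $(\alpha(U),U)$ where it exists, and $(E,S)$ elsewhere. These are random variables.

At an outcome with $N'>0$, unfold $\mathsf{step}$ against the frame $R_1F$. This shows that the successor exists. It also gives $r'\models_{N'}\mathsf{si}(S')$ and $R'\models_{N'}q(E',U)$ with $\checkmark_{N'}(r'R'R_1F)$. At an outcome with $N'=0$, take $R'=\varepsilon$. There the timed execution starts at $\dagger$ or steps to it.

Finally take $y=x_1\cdot(\mathcal C\vee\sigma(U),R')$. By the choice of $U$, this product is defined and fits $(f,S')$. Its first factor satisfies $P$ at fuel $N'$, and its second satisfies the rest of the postcondition.

*iter.* Make $T_0$ absorbing. Fix $(b,x)$ and $(f,S,\alpha,\mathcal H)$. Starting from $(t,E,S,N,x)$, we construct $(t_j,E_j,S_j,N_j,x_j)$ and words $W^j$. Write $\mathcal C_j=\mathcal C\vee\sigma(t_0,\dots,t_j)$ and $b_j=(A,\mathcal C_j,N_j)$. We maintain two properties:

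- (i) $(b_j,x_j)\in I(t_j,E_j)$.
- (ii) $x_j$ fits $(f,S_j)$ over $(A,\mathcal C,N_j)$.

Let $D_j=A\cap\{t_j\notin T_0\}$, which belongs to $\mathcal C_j$. By (ii) and (F2), $\mathcal C_j\perp_{\mathcal C}\mathcal F$, and $x_j$ fits $((\mathcal F\vee\mathcal C_j,F),S_j)$ over $b_j$.

If $D_j$ is non-null, apply the premise on $D_j$ with this frame. Use the allocator $\alpha/(W^0\cdots W^{j-1})$ and the field $\mathcal H\vee\mathcal C_j\vee\sigma(W^0,\dots,W^{j-1})$. On $D_j$, the response gives $W^j$ and the next data, and the witness of its postcondition gives $t_{j+1}$. Off $D_j$, keep the old data and let $W^j$ be empty.

Locality gives (i) for $j+1$. The new field contains $\mathcal C_j$ and is independent of $\mathcal F$ given $\mathcal C_j$, so (F2) gives (ii). Moreover, $t_{j+1}$ has law $\kappa(t_j)$ given $\mathcal C_j$.

Given $\mathcal C$, the sequence $(t_j)$ is therefore a Markov chain with kernel $\kappa$. Its hitting time $\tau$ of $T_0$ is finite on $A$, and $\gamma=(t_0,\dots,t_\tau)$ has conditional law $\pi(t)$. The word $W=W^0W^1\cdots$ is finite, and is fresh by Lemma 5. It leads to $(E_\tau,S_\tau,N_\tau)$.

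Glue the resources $x_j$ along the events $\{\tau=j\}$ to obtain $y$. The event $\{\tau=j\}$ belongs to both $\mathcal C_j$ and $\mathcal C\vee\sigma(\gamma)$, and these fields agree on it. By (i) and locality, $\gamma$ witnesses the postcondition for $y$.

It remains to check that $y$ fits. Every event in its field is a disjoint union of events $G_j$ from the fields of the $x_j$. By (ii), each $G_j$ is independent of $\mathcal F$ given $\mathcal C$, so their union is too. The per-outcome condition is inherited from (ii). ∎

**Corollary 8.** *Both $\mathsf{wp}_0$ and $\mathsf{wp}_1$ satisfy Amaryllis's weakest precondition rules. The rule c-wp-swap holds for every Borel $\mu$, and wp-bind needs no side condition on the decomposition. In addition, $\vdash\mathsf{wp}\ \mathsf{unif}\ \{V.\,V\sim\lambda\}$, and a pure step removes $\triangleright^c$.*

*Proof.* The value, update, monotonicity and equality rules follow from refl, upd, mono and as-eq. The bind rule follows from ctx, as-eq and trans. The rule c-wp-swap follows from swap, c-exists and c-convex.

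The laws of $\mathsf{si}$ give, in Iris, a $\mathsf{step}$ specification for each redex:

| Redex | Precondition | $q(e',u)$ |
|---|---|---|
| pure, reducing to $e_1$ | $\top$ | $e'=e_1$ |
| $\mathsf{unif}$ | $\top$ | $e'=u$ |
| $\mathsf{ref}\ v$ | $\top$ | $\exists\ell.\ e'=\ell*\ell\mapsto v$ |
| $!\ell$ | $\ell\mapsto v$ | $e'=v*\ell\mapsto v$ |
| $\ell\leftarrow v'$ | $\ell\mapsto v$ | $e'=()*\ell\mapsto v'$ |

Lift these and apply step, reading $L\mapsto V$ as $\langle L\mapsto V\rangle$. The allocated location is read off from $E'$, so it is measurable. For a pure step, take $P$ to be the weakest precondition of the reduct, and finish with as-eq and trans. Bernoulli sampling follows by pushing $V\sim\lambda$ forward. ∎

### 5.3 Adequacy and Completeness

**Theorem 9 (Adequacy).** *If $\vdash\mathsf{wp}_c\,e\,\{V.\,V\sim\mu\}$, then $(A_c)$ holds.*

*Proof.* Fix a heap $\sigma$, an allocator $\alpha$ and an integer $n\ge2$. Take the branch with $A=\Omega$, trivial $\mathcal C$ and constant fuel $n$. Use the unit as both resource and frame. It fits $\sigma$ by our assumption on $\mathsf{si}$.

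We obtain a response $(W,E',S',N',y)$. Since $\mathcal C$ is trivial, the postcondition supplies a random value $Y$ of law $\mu$ with $E'=Y$ on $\{N'>0\}$. By Lemma 5(c), extend $W$ to a tape of independent uniform letters. The execution along this tape has the operational distribution.

If $c=0$, then $N'=n$ almost surely. So the execution returns $Y$, which proves $(A_0)$.

Now let $c=1$. Suppose the execution reaches an irreducible configuration after $k\le n-2$ steps. The timed execution cannot go further, so $|W|\le k$ and $N'>0$. Hence $E'$ is the value $Y$, and this is the execution's result. Thus the probability of getting stuck within $n-2$ steps is $0$. The probability of returning a value in $B$ within $n-2$ steps is at most $\mathbb P(Y\in B)=\mu(B)$. Let $n\to\infty$. ∎

A finite evaluation tree in the sense of [1] determines an allocator under which $e$ terminates. For that allocator, the inequality in $(A_1)$ compares two probability measures and is therefore an equality. This recovers the conclusion of Amaryllis's adequacy theorem.

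For the converse, call the primitive operations *opaque* if they commute with finitely supported permutations $\rho$ of locations. This allows pointer equality and excludes casts to integers. An opaque operation cannot produce a location absent from its input: swapping that location with an unused one would fix the input and change the output.

Let $T$ be the space of configurations $t=(e,h)$ in which every location mentioned belongs to $\operatorname{dom}h$. Let $T_0$ consist of the irreducible ones. For $t\notin T_0$, let $\mathsf{nx}(t,u)\in T$ be the successor under the *canonical* allocator $\alpha=0$. Put $\mathsf{nx}(t,u)=t$ on $T_0$, and $\kappa(t)=\mathsf{nx}(t,\cdot)_*\lambda$. Define the Iris proposition

$$i((e,h),e_0)=\exists\rho.\ (e_0=\rho e)*\mathop{\ast}_{\ell\in\operatorname{dom}h}\rho\ell\mapsto\rho(h(\ell)).$$

**Lemma 10.** *With opaque primitives, the following is derivable:*

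$$\triangleright^cP*\mathsf{det}(t)*[t\notin T_0]*\langle i(t,E)\rangle\vdash\mathsf{run}\,E\,\{E'.\ P*\mathsf C_{\kappa(t)}t'.\,\langle i(t',E')\rangle\}.$$

*Proof.* We first show in Iris that, for $t=(e,h)\notin T_0$,

$$i(t,e_0)\vdash\mathsf{step}\big(e_0,\ (e',u).\ i(\mathsf{nx}(t,u),e')\big).$$

The points-to assertions show that the physical heap $\sigma$ contains $\rho h$. A non-allocating step of $t$ accesses only $h$ and commutes with $\rho$, so we keep the same $\rho$.

For an allocation, let $\ell$ be the canonical new location and $\ell'$ the physical one. Neither $\rho\ell$ nor $\ell'$ lies in $\rho(\operatorname{dom}h)$. Compose $\rho$ with their transposition. The new permutation agrees with $\rho$ on every location of $t$ and sends $\ell$ to $\ell'$. The allocation law supplies the new points-to assertion.

Now lift this entailment and apply step. We obtain $U\sim\lambda$ and $\langle i(\mathsf{nx}(t,U),E')\rangle$. Pushing forward gives $\mathsf{nx}(t,U)\sim\kappa(t)$, which is $\mathsf C_{\kappa(t)}t'.\,\lceil\mathsf{nx}(t,U)=t'\rceil$. Move the lifted assertion inside by c-frame, and rewrite it at each outcome. ∎

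*Derivable* means obtained from the rules of Theorems 4, 6 and 7. Facts about Borel functions and measures, and ordinary Iris entailments, may be used as side conditions.

**Theorem 11 (Completeness).** *Assume that the primitives are opaque, that $e$ contains no locations, and that $\mu$ is concentrated on location-free values. If $(A_c)$ holds for the empty heap and the canonical allocator, then $\mathsf{wp}_c\,e\,\{V.\,V\sim\mu\}$ is derivable.*

*Proof.* Let $t_0=(e,\emptyset)$. The identity permutation gives $\vdash\langle i(t_0,e)\rangle$.

**Total correctness.** Here $t_0\in T_{\rm ast}$. Lemma 10 with $P=\top$ is the premise of iter. Hence we derive

$$\mathsf{run}_0\,e\,\{E'.\,\mathsf C_{\pi(t_0)}\gamma.\,\langle i(\operatorname{last}\gamma,E')\rangle\}.$$

Almost every path ends in a location-free value $\operatorname{val}\gamma$, which every permutation fixes. Let $V$ equal $E'$ where $E'$ is a value, and $()$ elsewhere. By c-pure and c-mono, each branch satisfies $\lceil E'=V\rceil*V\sim\delta_{\operatorname{val}\gamma}$. By c-convex and c-bind, we obtain $\lceil E'=V\rceil*V\sim\mu$.

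**Partial correctness.** Let $o(t)$ be the subprobability law of the canonical result from $t$, and let $|o(t)|$ be its mass. This is a Borel kernel, being an increasing limit of finite-step kernels.

Let $T_1$ be the Borel set of states from which the canonical execution almost surely neither gets stuck nor returns a value containing a location. Then $t_0\in T_1$, and $\kappa(t)(T_1)=1$ for $t\in T_1$.

Since $o(t_0)\le\mu$, there is a probability measure $\nu$ with $\mu=o(t_0)+(1-|o(t_0)|)\nu$. Put

$$m(t)=o(t)+(1-|o(t)|)\,\nu .$$

Then $m(t_0)=\mu$, $m(v,h)=\delta_v$, and $m(t)=\int m(t')\,\kappa(t)(dt')$. We use Löb to derive

$$P=\forall t,E.\ \ \mathsf{det}(t)*[t\in T_1]*\langle i(t,E)\rangle\mathrel{-\!*}\mathsf{wp}_1\,E\,\{V.\,V\sim m(t)\}.$$

*Base case.* Assume $\mathsf{out}$. The rule ghost gives $V\sim m(t)$, and $\mathsf{out}$ entails $\lceil E=V\rceil$. Conclude by upd and refl.

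*Inductive case.* Assume $\triangleright P$, and use cases to decide whether $t\in T_0$.

If $t\in T_0$, then $t=(v,h)$ with $v$ location-free. So $\lceil E=v\rceil$ holds, and refl and c-dirac apply.

Otherwise apply trans and Lemma 10, which removes the later from $P$. Move $P$ under the conditioning by c-frame, and obtain $[t'\in T_1]$ by c-pure. Instantiating $P$ in the branch gives

$$\mathsf C_{\kappa(t)}t'.\ \mathsf{wp}_1\,E'\,\{V.\,V\sim m(t')\}.$$

Now c-wp-swap and c-bind give $\mathsf{wp}_1\,E'\,\{V.\,V\sim m(t)\}$, as required.

Finally, instantiate $P$ with $(t_0,e)$. ∎

Under the hypotheses of Theorem 11, derivability, validity and $(A_c)$ are therefore equivalent.

## 6 Illustrative Example

The following program draws a bias and allocates one cell for each failure before the first success. It terminates almost surely, although its expected running time is infinite.

$$
\begin{aligned}
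\mathsf{trials}(\theta,l)&=\mathsf{if}\ \mathsf{unif}<\theta\ \mathsf{then}\ l\ \mathsf{else}\ \mathsf{trials}(\theta,\mathsf{ref}\ l)\\
\mathsf{main}&=\mathsf{let}\ \theta=\mathsf{unif}\ \mathsf{in}\ (\theta,\mathsf{trials}(\theta,()))
\end{aligned}
$$

In Iris, let $\mathsf{chain}(l,0)$ be $l=()$, and let $\mathsf{chain}(l,k+1)$ be $\exists l'.\,l\mapsto l'*\mathsf{chain}(l',k)$. With $\eta(k)=1/((k+1)(k+2))$, we derive

$$\mathsf{wp}_0\ \mathsf{main}\ \{V.\ \exists\Theta,L.\ \lceil V=(\Theta,L)\rceil*\mathsf C_\eta k.\,(\Theta\sim\mathrm{Beta}(2,k+1)*\langle\mathsf{chain}(L,k)\rangle)\}.$$

This gives the posterior law of the bias, conditional on the shape of the heap.

For the loop, apply iter to states $(\theta,k,d)$, where the boolean $d$ marks termination. A non-terminal state sets $d$ with probability $\theta$, and otherwise increments $k$. The invariant owns a chain of length $k$ at some $L$. It says that $E$ is $L$ if $d$ holds, and $\mathsf{trials}(\theta,L)$ otherwise.

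The premise of iter follows by sampling, swap, cases and, on failure, allocation. Paths correspond injectively to their final $k$. So for known $\theta>0$, c-transf gives the postcondition $\mathsf C_{\mathrm{Geo}(\theta)}k.\,\langle\mathsf{chain}(L,k)\rangle$, where $\mathrm{Geo}(\theta)(k)=\theta(1-\theta)^k$.

In $\mathsf{main}$, condition on $\Theta\sim\lambda$ and discard $\theta=0$ by c-pure. Then c-wp-swap and c-frame yield

$$\mathsf C_\lambda\theta.\,\mathsf C_{\mathrm{Geo}(\theta)}k.\ \lceil\Theta=\theta\rceil*\langle\mathsf{chain}(L,k)\rangle .$$

The joint density $\theta(1-\theta)^k$ is $\eta(k)$ times the density of $\mathrm{Beta}(2,k+1)$. Reverse the two conditionings by c-fuse and c-transf, and move the chain out of the inner one by c-convex. ∎

## 7 Related and Future Work

*Distributional probabilistic logics.* The closest work is Amaryllis [1]. We take from it per-outcome resources, random expressions, and the commutation of updates with conditioning. Independence as separation comes from PSL [2], and its formulation through σ-algebras from Lilac [3]. The conditioning modality originates in Lilac, and most of the rules used here in Bluebell [4].

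Lilac and BaSL [6] support continuous distributions but lack a general c-wp-swap. The logic pcOL [5] handles almost-sure termination and concurrency for discrete programs over finite variable stores. Its relative opOL [14] treats oblivious adversaries, also with discrete distributions. We know of no earlier logic that combines a heap, continuous conditioning and c-wp-swap.

*Sheaf models.* Local truth and gluing of random variables go back to Scott's Boolean-valued models [15]. Simpson [11] studies conditional independence in sheaf logic. Li, Doenges and Azevedo de Amorim [12] use his local independent products to build a measure-theoretic probabilistic separation logic. Their approach is denotational, whereas ours is operational and step-indexed. Ho, Wu and Raad [13] give a sheaf semantics with a Hoare logic that can express independence.

*Lifting-based probabilistic logics.* Eris [16] supports higher-order state and step-indexing, and related logics verify exact samplers for continuous distributions [17]. These logics reason about numerical bounds rather than independence and conditioning. Completeness has also been studied for higher-order probabilistic separation logics [19]. Using the operational semantics as an invariant, as in Theorem 11, follows the tradition of Cook [18].

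*Advanced language features.* Concurrency remains open for this model. Our sequencing rule starts a continuation once all outcomes have reached it, while an adaptive scheduler can interleave threads differently in different outcomes. Ghost state containing distributional propositions, and a mechanization, are also left to future work.

## References

1. J. Lohse, T. Rohde, J. Xin, N. Mück, I. Kuhn, D. Dreyer, D. Garg, E. D'Osualdo. First Steps Towards Probabilistic Iris: Harmonizing Independence, Conditioning, and Dynamic Heap Allocation. arXiv:2605.13765.
2. G. Barthe, J. Hsu, K. Liao. A Probabilistic Separation Logic. POPL 2020.
3. J. M. Li, A. Ahmed, S. Holtzen. Lilac: A Modal Separation Logic for Conditional Probability. PLDI 2023.
4. J. Bao, E. D'Osualdo, A. Farzan. Bluebell: An Alliance of Relational Lifting and Independence for Probabilistic Reasoning. POPL 2025.
5. N. Zilberstein, A. Silva, J. Tassarotti. Probabilistic Concurrent Reasoning in Outcome Logic: Independence, Conditioning, and Invariants. POPL 2026.
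6. S. H. Ho, N. Wu, A. Raad. Bayesian Separation Logic. arXiv:2507.15530.
7. R. Jung, R. Krebbers, J.-H. Jourdan, A. Bizjak, L. Birkedal, D. Dreyer. Iris from the Ground Up. J. Funct. Program. 28, 2018.
8. O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.
9. A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
10. W. Sierpiński. Sur les rapports entre l'existence des intégrales $\int_0^1f(x,y)dx$, $\int_0^1f(x,y)dy$ et $\int_0^1dx\int_0^1f(x,y)dy$. Fund. Math. 1, 1920.
11. A. Simpson. Equivalence and Conditional Independence in Atomic Sheaf Logic. arXiv:2405.11073.
12. J. M. Li, R. Doenges, P. H. Azevedo de Amorim. Fibered Separation Logic: Weakest Preconditions, Universal Constructions, and Local Independence. arXiv:2611.08685.
13. S. H. Ho, N. Wu, A. Raad. Sheaf Semantics of Probabilistic Programs. arXiv:2611.30692.
14. H. Chen, N. Zilberstein, A. C. Myers, A. Silva. Oblivious Probabilistic Outcome Logic. arXiv:2607.16533.
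15. D. Scott. A Proof of the Independence of the Continuum Hypothesis. Math. Systems Theory 1, 1967.
16. A. Aguirre et al. Error Credits: Resourceful Reasoning about Error Bounds for Higher-Order Probabilistic Programs. ICFP 2024.
17. M. de Medeiros, P. Liu, K. H. Li, A. Aguirre, L. Birkedal, J. Tassarotti. Verifying Exact Samplers for Continuous Distributions with a Discrete Program Logic. arXiv:2605.13526.
18. S. A. Cook. Soundness and Completeness of an Axiom System for Program Verification. SIAM J. Comput. 7, 1978.
19. Semantic Completeness of Higher-Order Probabilistic Separation Logics. As cited in K. H. Li et al., Elton: Urn Resources for Reasoning about Adversarial Probabilistic Programs, arXiv:2607.13459.
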